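\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\QED}{\hfill{\bf Q.E.D.}\par\medskip}

\title{Coulomb integrals as isomonodromic tau functions:\\ an ADE classification}
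\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hankel, Toeplitz, Cauchy and multi-measure moment determinants are Coulomb integrals attached to root systems of type $A$. We prove that for semiclassical weights the Coulomb integrals of every simply-laced root system, $E_6,E_7,E_8$ included, are isomonodromic tau functions, up to an explicit elementary factor. They vanish exactly when a Riemann--Hilbert problem with values in the corresponding Lie group has no solution. We also prove a converse: for a graph that is not a Dynkin diagram, the least order of an algebraic differential equation for the integrals can grow linearly with the number of variables. Consequently the Cauchy multi-matrix model on a tree is governed, for all semiclassical weights, by isomonodromic systems of bounded size if and only if the tree is of type $A$, $D$ or $E$.
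\end{abstract}

\noindent MSC2020: 34M56, 34M50, 15B52, 17B22

\tableofcontents

\section{Introduction}

Many special solutions of monodromy preserving deformation equations come from determinants of moments. The relevant weights $\e^{-V}$ are the \emph{semiclassical} ones, for which $V'$ is rational. The Riemann--Hilbert problem (RHP) of orthogonal polynomials \cite{FIK} then leads to a rational ODE, and its Jimbo--Miwa--Ueno tau function \cite{JMU} is a Hankel or Toeplitz determinant \cite{BEH,BG}. Bertola \cite{B} found a uniform proof of these facts. It also covers the bimoment determinants of the Cauchy kernel and the determinants of multiple orthogonality.

Up to sign, all these determinants are instances of one multiple integral. Let $C$ be a symmetric $K\times K$ integer matrix with $C_{jj}=2$, let $\mu_1,\dots,\mu_K$ be measures, and put
\begin{equation}\label{Zn}
Z_{\vec n}=\frac1{n_1!\cdots n_K!}\int\prod_j\prod_{k<k'}(x_{jk}-x_{jk'})^2\,
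\prod_{j<l}\prod_{k,k'}(x_{jk}-x_{lk'})^{C_{jl}}\prod_{j}\prod_{k=1}^{n_j}\dd\mu_j(x_{jk}).
\end{equation}
By Andr\'eief's identity, $K=1$ gives the Hankel determinants, and also the shifted Toeplitz ones once a power of $x$ is absorbed in the weight. The choice $K=2$, $C_{12}=-1$, $n_1=n_2$ gives the Cauchy bimoment determinants, and $C_{jl}=1$ for all $j\ne l$ gives the multi-measure determinants. In each case $C$ is the Gram matrix of a set of roots of type $A$.

Other matrices $C$ occur in random matrix theory. Attach a positive definite $N\times N$ matrix to each vertex of a tree $\mathcal G$ and consider
\begin{equation}\label{tree}
Z_N^{\mathcal G}=\int\frac{\prod_j\e^{-\Tr V_j(M_j)}\dd M_j}{\prod_{j\sim l}\det(M_j+M_l)^N}.
\end{equation}
The angular integrals are done edge by edge, as in the two-matrix case \cite{BGS}. Each gives a constant times $\prod_{k,k'}(x_{jk}+x_{lk'})^{-1}$. After reflecting the spectra at alternate vertices, (\ref{tree}) becomes a constant multiple of (\ref{Zn}), with $n_j=N$ and with $2-C$ the adjacency matrix of $\mathcal G$.

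This paper has two main results.
\begin{itemize}
\item If $C$ is \emph{any positive definite} matrix as above, then $\tau_0Z_{\vec n}$ is the tau function of a rational connection with values in the simply-laced Lie algebra determined by $C$. The factor $\tau_0$ is explicit and independent of $\vec n$. The zeros of $Z_{\vec n}$ are exactly the points where an associated RHP is unsolvable. Moving hard edges, contours that touch or cross, and linearly dependent roots are allowed (Thm.~\ref{main}).
\item For graphs, positive definiteness is \emph{necessary}. If the graph is not a Dynkin diagram, there are one-parameter semiclassical families for which $Z_{\vec n}$ satisfies no algebraic differential equation of order less than $\lfloor\frac12\min n_j\rfloor$ (Thm.~\ref{converse}). No isomonodromic systems of bounded size can produce these integrals.
\end{itemize}
For instance, the square of (\ref{tree}) for the star with three edges is, up to an elementary factor, the tau function of an $8\times8$ system for every $N$. For the star with four edges no fixed size suffices.

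The extensions of \cite{B} known to us concern determinants and the group $GL_r$. They treat the Itzykson--Zuber two-matrix model \cite{BM}, the dependence on monodromy data \cite{B2}, and block determinants of Hermite--Pad\'e type \cite{MT,IMT,Bailey}. The RHP of the Cauchy chain is in \cite{BB}. Addabbo and Bergvelt \cite{AB} wrote the tau functions of formal triangular $GL_3$ loops as sums of residues of the form (\ref{Zn}). For ADE Cartan matrices, (\ref{Zn}) is the conformal matrix model of \cite{KMMMP,K}, which is built from the level one currents of Frenkel and Kac \cite{FK}. That construction and the relation between conformal blocks and tau functions \cite{ILT} make the first result natural, but we know of no proof of it in types $D$ and $E$. We know of no earlier version of the second result.

\subsection{Plan of the paper and idea of the proofs}

Sec.~\ref{sec:iso} fixes the notion of tau function and computes it for triangular systems and their Schlesinger transforms. Sec.~\ref{sec:coul} defines the integrals. The two results are proved in Secs.~\ref{sec:ade} and \ref{sec:graphs}.

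From \cite{B} we take the idea of comparing with the triangular problem at $\vec n=0$. The proof there proceeds by induction on $\vec n$, using determinantal formulas for orthogonal polynomials, and these are not available here. Instead we write down the logarithmic derivative of the solution of the RHP. It is the expectation value of the Frenkel--Kac current, but its properties can be checked by hand for atomic measures and then carried over by a limit. For the converse we show that an infinite sequence of Weyl reflections forces the monodromy orbit of $Z_{\vec n}$ to have large dimension.

\section{Isomonodromic deformations in a simply-laced Lie algebra}\label{sec:iso}

Let $Q$ be a positive definite even lattice generated by its \emph{roots}, the vectors with $(\beta,\beta)=2$. Such a lattice is an orthogonal sum of lattices of types $A$, $D$, $E$. Given an ordered basis $\{b_j\}$, define a bimultiplicative sign by $\varepsilon(b_j,b_l)=1$ for $j\le l$ and $\varepsilon(b_j,b_l)=(-1)^{(b_j,b_l)}$ for $j>l$. Then
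\begin{equation}\label{eps}
\varepsilon(\beta,\gamma)\,\varepsilon(\gamma,\beta)=(-1)^{(\beta,\gamma)}.
\end{equation}
The semisimple Lie algebra of $Q$ is $\fg=\fh\oplus\bigoplus_\beta\CC E_\beta$, where $\fh=Q\otimes\CC$ and $\beta$ runs over the roots. Its nonzero brackets are \cite[Ch.~6]{FLM}
\[
[h,E_\beta]=(h,\beta)E_\beta,\quad [E_\beta,E_{-\beta}]=\varepsilon(\beta,-\beta)\beta,\quad
[E_\beta,E_\gamma]=\varepsilon(\beta,\gamma)E_{\beta+\gamma}\ \text{ if }(\beta,\gamma)=-1 .
\]
The form on $\fh$ extends to an invariant form with $(E_\beta,E_{-\beta})=\varepsilon(\beta,-\beta)$. Fix a system of positive roots, let $\fn$ be the span of their root vectors, and put $U=\exp\fn$. We realize the simply connected group $G$ inside some $SL_r$, with $\fh$ diagonal and $\fn$ strictly upper triangular. For $\lambda\in Q$ the matrix $z^\lambda$ is single-valued.

Let $\cA\subset\CC$ be finite, and put $\zeta_a=z-a$ for $a\in\cA$ and $\zeta_\infty=1/z$. Let $p_a$ be $\fh$-valued polynomials in $1/\zeta_a$ without constant term, and let $\theta_a\in\fh$. Set
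\begin{equation}\label{T}
T_a=p_a+\theta_a\ln(z-a),\qquad T=p_\infty+\sum_{a\in\cA}T_a,\qquad T_\infty=p_\infty+\sum_{a\in\cA}\theta_a\ln z .
\end{equation}
The {\bf times} $t$ are the points of $\cA$ and the coefficients of all the $p_a$. They range over a small ball in an affine subspace, so some of them may be frozen. The $\theta_a$ are constant. We write $\delta$ for the differential in $t$ at fixed $z$, and we omit $\mathrm dz$ in residues.

\begin{definition}\label{deffam}
An {\bf isomonodromic family} with exponent $\lambda\in Q$ is a piecewise holomorphic $G$-valued function $\Psi(z;t)$ with the following properties. Its jumps are right multiplications by constants. In each sector at $a\in\cA\cup\{\infty\}$ there is a constant $S$ such that $\Psi S^{-1}\Phi_a^{-1}$ is asymptotic to a series $Y_a\in G[[\zeta_a]]$, the same for all sectors, with $Y_\infty=\one+O(1/z)$. Here
\[
\Phi_a=\e^{T_a}\zeta_a^{L_a}\quad(a\in\cA),\qquad \Phi_\infty=\e^{T_\infty}z^\lambda,
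\]
where $L_a\in\fn$ is constant and $\e^{T_a}L_a\e^{-T_a}$ is a polynomial in $\zeta_a$ with constant coefficients.
\end{definition}

``Constant'' always means independent of both $z$ and $t$. The expansions are uniform in $t$ and valid in slightly enlarged sectors, so they can be differentiated. By Liouville's theorem
\begin{equation}\label{lax}
D=\Psi'\Psi^{-1},\qquad \Omega=\delta\Psi\,\Psi^{-1}
\end{equation}
are rational in $z$. The monodromy, Stokes and connection matrices of $\Psi'=D\Psi$ do not depend on $t$. The {\bf tau function} is defined, up to a constant factor, by
\begin{equation}\label{omega}
\delta\ln\tau=\omega:=-\sum_{a\in\cA\cup\{\infty\}}\res_{z=a}\left(Y_a^{-1}Y_a',\ \delta\Phi_a\Phi_a^{-1}\right).
\end{equation}

\begin{remark}\rm
When $L_a=0$, (\ref{omega}) is the formula of \cite{JMU} with the trace replaced by the invariant form (see \cite{Boalch} for $G$-valued deformations). The $L_a$ are needed at hard edges and other resonant points. If $p_a=0$, the term of $a$ equals $\frac12\res_a(D,D)\,\delta a$, the usual Schlesinger Hamiltonian, whatever $L_a$ is. As in \cite{B}, the leading coefficients need not be regular. Closedness of $\omega$ will follow from our formulas. In a representation with $\Tr XY=d\,(X,Y)$ the tau function of \cite{JMU} is $\tau^d$. We have $d=1,2$ for the vector representations of types $A,D$, and $d=6,12,60$ for the smallest representations of $E_6,E_7,E_8$.
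\end{remark}

\subsection{Triangular systems}

Call a family {\bf triangular} if $\lambda=0$ and $Y_a=X_a\e^{T-T_a}$ with $X_a\in U[[\zeta_a]]$ for all $a$. Order $\cA\cup\{\infty\}$ so that $\infty$ comes last.

\begin{lemma}\label{triv}
A triangular family has the tau function $\tau_0$ given by
\begin{equation}\label{tau0}
\ln\tau_0=\sum_{a<b<\infty}(\theta_a,\theta_b)\ln(a-b)+\sum_{a\in\cA}\sum_{b\neq a}\big(\theta_a,p_b(a)\big)-\sum_{a<b}\res_{z=a}(p_a,p_b'),
\end{equation}
where $b=\infty$ is included in the last two sums.
\end{lemma}
\pf Since $(\fn,\fh+\fn)=0$, we have $\omega=-\sum_a\res_a((T-T_a)',\delta T_a)$. The logarithm in $T_\infty$ does not contribute, because $\delta p_\infty(0)=0$. So $\omega$ is a sum over pairs of points. The terms in $\theta_a,\theta_b$ give $(\theta_a,\theta_b)\,\delta\ln(a-b)$. In the other terms we move the residue at $b$ to $a$ by the residue theorem. Those in $\theta_a,p_b$ give $(\theta_a,\,p_b'(a)\delta a+(\delta p_b)(a))$. Those in $p_a,p_b$ give $-\res_a[(\delta p_a,p_b')+(p_a,\delta p_b')]$. These are the differentials of the terms of (\ref{tau0}). \QED

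\subsection{Schlesinger transformations at infinity}

The following is a version of the computation in \cite{JM} that treats an arbitrary shift in one step.

\begin{lemma}\label{schles}
Let $\Psi_0$ be triangular and put $X=X_\infty$. Let $R(z;t)$ be $G$-valued, polynomial in $z$ and holomorphic in $t$, with $RXz^{-\lambda}=\one+O(1/z)$. Then $R\Psi_0$ is an isomonodromic family with exponent $\lambda$, and
\[
\omega=\delta\ln\tau_0+\res_{z=\infty}\left(R^{-1}R',\ \delta X\,X^{-1}\right).
\]
\end{lemma}
\pf Let $Y_a,\Phi_a,\Omega_0$ refer to $\Psi_0$. The new series are $RY_a$ at finite points and $RY_\infty z^{-\lambda}$ at infinity. The factor $z^{-\lambda}$ does not affect (\ref{omega}), since it commutes with $\delta p_\infty$ and $\res_\infty(\lambda/z,\delta p_\infty)=0$. Hence
\[
\omega-\delta\ln\tau_0=-\sum_a\res_{z=a}\left(R^{-1}R',\ Y_a\,\delta\Phi_a\Phi_a^{-1}Y_a^{-1}\right)
=-\sum_a\res_{z=a}\left(R^{-1}R',\ \Omega_0-\delta Y_aY_a^{-1}\right).
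\]
The residues of the rational function $(R^{-1}R',\Omega_0)$ add up to zero, and the other term is regular at finite points. What remains is
\[
\res_{z=\infty}\left(R^{-1}R',\delta XX^{-1}\right)+\res_{z=\infty}\left(X^{-1}R^{-1}R'X,\ \delta(T-T_\infty)\right).
\]
Writing $RX=Wz^\lambda$ we get $X^{-1}R^{-1}R'X=z^{-\lambda}W^{-1}W'z^\lambda+\lambda/z-X^{-1}X'$, whose $\fh$-component is $O(1/z)$. Also $\delta(T-T_\infty)$ lies in $\fh$ and is $O(1/z)$. So the last residue vanishes. \QED

\section{Coulomb integrals for semiclassical weights}\label{sec:coul}

Fix distinct positive roots $\alpha_1,\dots,\alpha_K$ and the weights
\[
w_j=\e^{-V_j},\qquad V_j=-(\alpha_j,T).
\]
If the $\alpha_j$ are linearly independent, these are arbitrary semiclassical weights.

The contour $\Sigma$ is a finite union of oriented segments and half-lines, called {\bf arcs}. Their finite endpoints lie in $\cA$, and their interiors are disjoint from $\cA$ and from each other. The half-lines have distinct, fixed directions. We parametrize the arcs as $a+s(b-a)$ or $a+s\e^{i\vartheta}$, so that they move with $t$. On an arc $\gamma$ we choose a branch of $w_j$ and a constant $\kappa_{j\gamma}\in\CC$, and we set $\mathrm d\mu_j=\kappa_{j\gamma}w_j(x)\dd x$. We say that $\gamma$ \emph{carries} $j$ if $\kappa_{j\gamma}\ne0$.

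\begin{definition}\label{adm}
The measures are {\bf admissible} if the following hold for all $t$.
\begin{enumerate}
\item If an arc carries both $j$ and $l$, then $(\alpha_j,\alpha_l)\geq0$.
\item If an arc carries $j$, then each of its ends $a\in\cA\cup\{\infty\}$ is of one of two kinds.

{\bf Flat:} $(\alpha_j,p_a)$ has constant positive degree, and its leading term has negative real part along the arc near $a$.

{\bf Algebraic:} $a$ is finite, $(\alpha_j,p_a)\equiv0$ and $\mathrm{Re}\,(\alpha_j,\theta_a)\geq0$.
\end{enumerate}
\end{definition}

A hard edge is an algebraic end with exponent $0$. Curved contours can be straightened by Cauchy's theorem, with corners and crossing points added to $\cA$. The exponents are unrestricted at points that a contour only goes around. We do exclude contours that end where their weight is unbounded.

For charges $\beta_1,\dots,\beta_m\in Q$ placed at $x_1,\dots,x_m$ let
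\[
\Delta=\prod_{k<k'}\varepsilon(\beta_k,\beta_{k'})\,(x_k-x_{k'})^{(\beta_k,\beta_{k'})}.
\]
By (\ref{eps}) this is symmetric in the pairs $(\beta_k,x_k)$. For a symmetric function $f$ of such configurations and $\lambda\in Q$ we define, with $\beta_k=\alpha_{j_k}$,
\begin{equation}\label{bracket}
\langle f\rangle_\lambda=\sum_{m\geq0}\frac1{m!}\sum_{\alpha_{j_1}+\dots+\alpha_{j_m}=\lambda}\int f\,\Delta\prod_{k=1}^m\dd\mu_{j_k}(x_k),\qquad Z_\lambda=\langle1\rangle_\lambda .
\end{equation}
The sum is finite and $Z_0=1$. It is empty unless $\lambda\in Q_+:=\sum_j\mathbb Z_{\geq0}\alpha_j$.

Given a positive definite matrix $C$, take $Q=\mathbb Z^K$ with Gram matrix $C$ and with $\alpha_j=b_j$ the standard basis. These are positive roots for a suitable ordering, and $Z_\lambda$ is exactly (\ref{Zn}) for $\lambda=\sum n_j\alpha_j$.

\begin{lemma}\label{conv}
For admissible measures and $f$ polynomial in the $x_k$, the integrands in (\ref{bracket}), written in the arc parameters, have an integrable majorant independent of $t$. In particular $\langle f\rangle_\lambda$ is holomorphic in $t$.
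\end{lemma}
\pf The weights are bounded and decay rapidly at infinity. A denominator of $\Delta$ can be small only if its two variables lie on different arcs near a common finite endpoint. So it suffices to consider $m$ variables at distances $r_1<\dots<r_m<r_{m+1}$ from one point of $\cA$, with $r_{m+1}$ small and fixed.

Let $k<k'$. On different arcs $|x_k-x_{k'}|$ is comparable to $r_{k'}$. On the same arc it is at most $r_{k'}$, and its exponent is nonnegative. Put $q_k=\frac12(\beta_1+\dots+\beta_k,\ \beta_1+\dots+\beta_k)$, $q_0=0$ and $u_k=r_k/r_{k+1}$. Then
\[
|\Delta|\prod_k\mathrm dr_k\le c\prod_k r_k^{q_k-q_{k-1}}\frac{\mathrm dr_k}{r_k}=c'\prod_k u_k^{q_k}\frac{\mathrm du_k}{u_k}.
\]
This is integrable on $(0,1)^m$, because positive definiteness gives $q_k\geq1$. \QED

\section{Root systems: a Riemann--Hilbert problem in the group}\label{sec:ade}

On an arc $\gamma$ let $M=\exp\big(2\pi i\sum_j\kappa_{j\gamma}w_jE_{\alpha_j}\big)$. The terms of this sum commute, by the first condition in Def.~\ref{adm}. The problem {\bf RHP$_\lambda$} asks for a holomorphic $\Gamma:\CC\setminus\Sigma\to G$, with continuous boundary values on the open arcs, such that
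\begin{equation}\label{RHP}
\Gamma_+=\Gamma_-M,\qquad \Gamma=\big(\one+O(1/z)\big)z^\lambda\ \text{ at }\infty,\qquad
\Gamma=O(|z-a|^{-\epsilon})\ \text{ at }a\in\cA\text{ for all }\epsilon>0 .
\end{equation}
A solution is unique by Liouville's theorem. For $G=SL_2$ this is the problem of \cite{FIK}.

\subsection{The solution at infinity}

We use two functions of a configuration,
\[
\rho(z)=\sum_k\frac{\beta_k}{z-x_k}\in\fh,\qquad e_\beta(z)=\prod_k\varepsilon(\beta,\beta_k)(z-x_k)^{(\beta,\beta_k)}.
\]
They satisfy $e_\beta e_\gamma=e_{\beta+\gamma}$ and $e_\beta'=(\beta,\rho)e_\beta$. Adding a charge $\beta$ at $z$ multiplies $\Delta$ by $e_\beta(z)$. Define $\mathcal J_\lambda(z)\in\fg$ by
\begin{equation}\label{J}
(\mathcal J_\lambda,h)=\langle(h,\rho(z))\rangle_\lambda\quad(h\in\fh),\qquad
(\mathcal J_\lambda,E_\beta)=\langle e_\beta(z)\rangle_{\lambda-\beta}\quad(\beta\text{ any root}).
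\end{equation}
We regard it as a formal series in $1/z$ by expanding the integrands.

Suppose $Z_\lambda\ne0$ and put $J_\lambda=\mathcal J_\lambda/Z_\lambda$. Its $\fh$-component is $\lambda/z+O(z^{-2})$, and its $E_{-\beta}$-component is $O(z^{(\beta,\lambda)-2})$. Therefore $z^\lambda J_\lambda z^{-\lambda}-\lambda/z=O(z^{-2})$, and there is a unique $G$-valued formal series with
\begin{equation}\label{hatG}
\hG_\lambda'=\hG_\lambda J_\lambda,\qquad \hG_\lambda=\big(\one+O(1/z)\big)z^\lambda .
\end{equation}
Each of its coefficients is a polynomial in $1/Z_\lambda$ and finitely many brackets of polynomials. For $\lambda=0$ the series $J_0$ takes values in $\fn$, so $\hG_0$ takes values in $U$.

\begin{proposition}\label{key}
Let the $\mu_j$ be admissible measures (possibly zero) plus finitely many atoms at distinct points off $\Sigma$. Let $\delta$ vary the times and the masses and positions of the atoms. Wherever $Z_\lambda\neq0$, the series $R=\hG_\lambda\hG_0^{-1}$ is a polynomial in $z$, and
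\begin{equation}\label{var}
\delta\ln Z_\lambda=\res_{z=\infty}\left(R^{-1}R',\ \delta\hG_0\,\hG_0^{-1}\right).
\end{equation}
\end{proposition}
\pf In Steps 1 and 2 the measures are purely atomic, so that $\mathcal J=\mathcal J_\lambda$ is rational.

\emph{Step 1: the singularity at an atom.} Consider an atom of $\mu_j$ of mass $c$ at $x$, and write $\alpha=\alpha_j$ and $y=z-x$. Let $\langle\cdot\rangle^\circ$ be the bracket with this atom removed. Put $F_\beta(z)=\langle e_\beta(z)\rangle^\circ_{\lambda-\beta}$, which is holomorphic near $x$. Since $(\alpha,\alpha)>0$, at most one variable sits at $x$. Hence
\begin{align}
Z_\lambda&=F_0+cF_\alpha(x),\label{a1}\\
(\mathcal J,E_\beta)&=F_\beta(z)+c\,\varepsilon(\beta,\alpha)\,y^{(\beta,\alpha)}\langle e_\beta(z)e_\alpha(x)\rangle^\circ_{\lambda-\alpha-\beta},\label{a2}\\
(\mathcal J,h)&=\langle(h,\rho(z))\rangle^\circ_\lambda+\frac{c\,(h,\alpha)}yF_\alpha(x)+c\,\langle(h,\rho(z))e_\alpha(x)\rangle^\circ_{\lambda-\alpha}.\label{a3}
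\end{align}
In particular
\begin{equation}\label{a4}
(\mathcal J,E_\alpha)=F_\alpha(x)+yF_\alpha'(x)+O(y^2).
\end{equation}
Let $g=\exp(-cE_\alpha/y)$. We claim that $gJ_\lambda g^{-1}-g'g^{-1}$ is holomorphic at $x$. Its pairing with $Z_\lambda\xi$, for $\xi\in\fg$, is
\begin{equation}\label{test}
(\mathcal J,\xi)+\frac cy(\mathcal J,[E_\alpha,\xi])+\frac{c^2}{2y^2}(\mathcal J,[E_\alpha,[E_\alpha,\xi]])-\frac{cZ_\lambda}{y^2}(E_\alpha,\xi).
\end{equation}
There are four cases. In the first three, the last two terms of (\ref{test}) vanish.
\begin{itemize}
\item $\xi=E_\beta$ with $(\alpha,\beta)\geq0$. Only the first term is present, and it is regular by (\ref{a2}).
\item $\xi=E_\beta$ with $(\alpha,\beta)=-1$. By (\ref{a2}) the first two terms have simple poles with residues $c\,\varepsilon(\beta,\alpha)F_{\alpha+\beta}(x)$ and $c\,\varepsilon(\alpha,\beta)F_{\alpha+\beta}(x)$. These cancel by (\ref{eps}).
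\item $\xi=h\in\fh$. Here $[E_\alpha,h]=-(h,\alpha)E_\alpha$, and the poles cancel by (\ref{a3}) and (\ref{a4}).
\item $\xi=\varepsilon(\alpha,-\alpha)E_{-\alpha}$. Here $(E_\alpha,\xi)=1$, $[E_\alpha,\xi]=\alpha$ and $[E_\alpha,\alpha]=-2E_\alpha$. Put $\eta=\langle(\alpha,\rho(x))\rangle^\circ_\lambda$ and use $e_{-\alpha}(z)e_\alpha(x)=1-y(\alpha,\rho(x))+O(y^2)$. The polar parts of the first three terms are
\[
\frac{cF_0}{y^2}-\frac{c\eta}y,\qquad
\frac{c\eta}y+\frac{2c^2F_\alpha(x)}{y^2}+\frac{c^2F_\alpha'(x)}y,\qquad
-\frac{c^2F_\alpha(x)}{y^2}-\frac{c^2F_\alpha'(x)}y .
\]
By (\ref{a1}) their sum is $cZ_\lambda/y^2$, which cancels the fourth term.
\end{itemize}
This proves the claim.

\emph{Step 2: atomic measures.} The equation for $\hG_\lambda z^{-\lambda}$ is regular at infinity, so $\hG_\lambda$ converges there. Continue it as a solution of (\ref{hatG}). By Step 1, near each atom $H_\lambda=\hG_\lambda g^{-1}$ solves a linear equation with holomorphic coefficients. So $H_\lambda$ is holomorphic and invertible there, and $\hG_\lambda$ is rational. The factor $g$ does not depend on $\lambda$. Thus $R=H_\lambda H_0^{-1}$ is regular at every atom, and $R$ is a polynomial.

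Now $R^{-1}R'=\hG_0(J_\lambda-J_0)\hG_0^{-1}$, and near an atom
\[
\delta\hG_0\hG_0^{-1}=\delta H_0H_0^{-1}-\Big(\frac{\delta c}y+\frac{c\,\delta x}{y^2}\Big)\hG_0E_\alpha\hG_0^{-1}.
\]
Using $(J_0,E_\alpha)=0$ and (\ref{a4}) we obtain
\[
\res_{z=x}\left(R^{-1}R',\delta\hG_0\hG_0^{-1}\right)=-\frac{F_\alpha(x)\,\delta c+cF_\alpha'(x)\,\delta x}{Z_\lambda}.
\]
By (\ref{a1}) this is minus the differential of $\ln Z_\lambda$ in the variables $(c,x)$. Summing over the atoms gives (\ref{var}).

\emph{Step 3: the limit.} Restrict the arc parameters to $[\epsilon,1-\epsilon]$ on segments and to $[\epsilon,1/\epsilon]$ on half-lines. On the truncated arcs $\Delta$ is continuous. Replace the truncated measures by Riemann sums, with nodes at fixed parameter values and with different nodes for different $j$. Refine the mesh and then let $\epsilon\to0$. By Lemma \ref{conv} every bracket of a polynomial converges, locally uniformly in the parameters, and hence so do its derivatives. The vanishing of a given coefficient of $R$, and formula (\ref{var}), are polynomial identities in $1/Z_\lambda$ and finitely many such quantities. They therefore hold in the limit. \QED

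\subsection{The triangular problem: constant jumps and ODE}

We use the following standard fact. Suppose a function is holomorphic near $\zeta=0$ off finitely many rays and is $O(|\zeta|^{-\epsilon})$ with $\epsilon<1$. Suppose its jump matrices are analytic and equal to $\one+O(\zeta^\infty)$ in small sectors around the rays. Then it has an asymptotic power series, the same in all sectors. Indeed, it differs by a holomorphic function from the Cauchy integral of its additive jump. That jump vanishes to all orders, and the rays of integration can be rotated.

\begin{proposition}\label{seed}
For admissible measures RHP$_0$ has a $U$-valued solution $\Gamma_0$, with expansion $\hG_0$ at infinity. The function $\Psi_0=\Gamma_0\e^T$ is a triangular isomonodromic family.
\end{proposition}
\pf \emph{Existence.} Let $\mathcal Cf=\frac1{2\pi i}\int_\Sigma\frac{f(x)\dd x}{x-z}$. Its boundary value $\mathcal C_-$ is bounded on $L^p(\Sigma)$ for $1<p<\infty$. In the arc parameters it depends holomorphically on $t$: on a single arc it is independent of $t$, and between two arcs its kernel is holomorphic in $t$ and dominated by a fixed kernel of Hilbert type $1/(s+s')$. The matrix $M-\one$ is bounded, rapidly decreasing and strictly upper triangular. So the Neumann series for
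\[
\phi=\one+\mathcal C_-[\phi(M-\one)]
\]
terminates, and $\Gamma_0=\one+\mathcal C[\phi(M-\one)]$ has the required jump and is holomorphic in $t$. Since $M$ is analytic, $\Gamma_0$ continues across each open arc, by multiplication with $M^{\pm1}$. These factors stay bounded in small sectors at the ends. H\"older's inequality gives $\Gamma_0-\one=O(\mathrm{dist}(z,\Sigma)^{-1/p})$ for every $p$. Averaging over discs turns this into $O(|z-a|^{-1/p})$ near $a\in\cA$ and $O(|z|^{-1/p})$ near infinity. By the fact above, $\Gamma_0$ has an asymptotic series at infinity and solves RHP$_0$.

\emph{The expansion.} We follow the two approximations of Step 3 above. Under truncation, $x^k(M-\one)$ converges in every $L^p$ with $p<\infty$. The finite Neumann series then shows that the values of $\Gamma_0$ off $\Sigma$ and its coefficients at infinity converge.

The truncated arcs are compact and disjoint, so we can surround them by disjoint loops. Inside the loop around $\gamma$, multiply the solution on the right by $g_\gamma^{-1}$, where
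\[
g_\gamma(z)=\exp\sum_jE_{\alpha_j}\int_\gamma\frac{\mathrm d\mu_j(x)}{x-z}.
\]
This removes the jump on $\gamma$ and leaves a triangular RHP on the loops, with jumps $g_\gamma^{-1}$. For the Riemann sums, Step 2 shows that the rational function $\hG_0$ solves the loop problem of the same form, since the root vectors carried by $\gamma$ commute. The jumps converge uniformly on the loops, so the solutions converge as well. Thus $\Gamma_0$ is $U$-valued and its expansion is $\hG_0$.

\emph{Finite points.} Since $\e^TE_{\alpha_j}\e^{-T}=w_jE_{\alpha_j}$, the jumps of $\Psi_0$ are constant, including those on the cuts of $T$. Fix $a\in\cA$ and write $\zeta=\zeta_a$. On each arc ending at $a$, factor $M=M^{\rm flat}M^{\rm alg}$ according to the kind of end. Let $U_a=\exp\fn_a$, where $\fn_a$ is the subalgebra spanned by the $E_\beta$ with $\beta>0$, $(\beta,p_a)\equiv0$ and $\mathrm{Re}\,(\beta,\theta_a)\geq0$.

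On the universal cover of a punctured disc around $a$, choose a piecewise constant $B\in U_a$ with $B_+=B_-\e^{-T}M^{\rm alg}\e^T$. With $h=\e^{2\pi i\theta_a}$ we have $B(\zeta\e^{2\pi i})=u\,h^{-1}B(\zeta)h$ for a constant $u\in U_a$, because both sides have the same jumps. The Jordan decomposition in the connected solvable group $\e^{\fh}U_a$ gives constants $v\in U_a$ and $L_a\in\fn_a$ with
\[
v\,hu^{-1}v^{-1}=h\,\e^{2\pi iL_a},\qquad hL_ah^{-1}=L_a .
\]
So $L_a$ involves only roots with $(\beta,\theta_a)\in\mathbb Z_{\geq0}$, as Def.~\ref{deffam} requires. The function
\[
\Pi=\e^T\zeta^{L_a}vB\,\e^{-T}
\]
is single-valued and has the jumps $M^{\rm alg}$. It and its inverse grow at most like a power of $\ln|\zeta|$. Then $\Gamma_0\Pi^{-1}$ has the jumps $\Pi_-M^{\rm flat}\Pi_-^{-1}=\one+O(\zeta^\infty)$, so it has an asymptotic series $X_a\in U[[\zeta]]$. All bounds are uniform in $t$. Finally $\Psi_0=(\Gamma_0\Pi^{-1})\,\e^{T-T_a}\,\Phi_a\,vB$, which is the required form. \QED

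\begin{theorem}\label{main}
Let $\fg$ be any simply-laced semisimple Lie algebra, let $\alpha_1,\dots,\alpha_K$ be distinct positive roots with admissible measures, and let $\lambda\in Q_+$.
\begin{enumerate}
\item RHP$_\lambda$ has a solution $\Gamma_\lambda$ if and only if $Z_\lambda\ne0$.
\item Where $Z_\lambda\neq0$, the function $\Psi_\lambda=\Gamma_\lambda\e^T$ is an isomonodromic family, and its tau function is
\[
\tau_\lambda=\tau_0\,Z_\lambda ,
\]
with $\tau_0$ given by (\ref{tau0}).
\end{enumerate}
In particular this holds for the integrals (\ref{Zn}) with any positive definite $C$.
\end{theorem}
\pf If $\Gamma$ solves RHP$_\lambda$, then $\Gamma\Gamma_0^{-1}$ is entire and of polynomial growth. So the solutions are exactly the products $R\Gamma_0$, where $R$ is a $G$-valued polynomial with
\begin{equation}\label{Rcond}
R\,\hG_0\,z^{-\lambda}=\one+O(1/z).
\end{equation}
If $Z_\lambda\neq0$, Prop.~\ref{key} provides such an $R$, holomorphic in $t$. Lemma \ref{schles} with $X=\hG_0$, together with (\ref{var}), gives $\omega=\delta\ln(\tau_0Z_\lambda)$.

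Conversely, fix $t$ and suppose that $R_0$ satisfies (\ref{Rcond}). Write $\lambda=\alpha_{j_1}+\dots+\alpha_{j_m}$. For each $k$ add to $\mu_{j_k}$ an atom of mass $s$, at distinct points off $\Sigma$. Then $Z_\lambda(s)$ is a polynomial in $s$ whose coefficient of $s^m$ is a nonzero value of $\Delta$. Prop.~\ref{key} gives $R(s)$, which is rational in $s$ and of bounded degree in $z$. The coefficients of $\hG_0(s)$ are polynomial in $s$.

Suppose $R(s)$ had a pole of order $k\geq1$ at $s=0$. The nonzero matrix polynomial $\widetilde R=\lim s^kR(s)$ would satisfy $\widetilde R\,\hG_0z^{-\lambda}=O(1/z)$. The polynomial $\widetilde RR_0^{-1}$ would then be $O(1/z)$, hence zero, which is absurd. So $R(s)$ is regular at $s=0$. By (\ref{var}) so is $\partial_s\ln Z_\lambda(s)$, and therefore $Z_\lambda(0)\neq0$. \QED

\section{Graphs: the Dynkin condition is necessary}\label{sec:graphs}

For a holomorphic germ $f(t)$, let $\ord f$ be the transcendence degree over $\CC(t)$ of the field generated by $f$ and all its derivatives. In one variable this is the least order of a nontrivial equation $P(t,f,f',\dots)=0$ with $P$ a polynomial.

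For connections of given size and pole orders, the deformation equations of \cite{JMU} have the form
\begin{equation}\label{pfaff}
\delta u=f(t,u),\qquad\delta\ln\tau=H(t,u),\qquad u\in\CC^d,
\end{equation}
with $f$ and $H$ rational and $d$ fixed. Any system (\ref{pfaff}) gives $\ord\tau\le d+1$. Its form is unchanged if $\tau$ is raised to a power, or multiplied by a factor with rational logarithmic derivatives such as $\tau_0$. So functions of unbounded order cannot be tau functions of systems of bounded size.

\subsection{Root systems: bounded order}

Our families need not be generic in the sense of \cite{JMU}, so we check the bound directly.

\begin{proposition}\label{bounded}
In the setting of Thm.~\ref{main}, $\ord Z_\lambda$ is bounded independently of $\lambda$.
\end{proposition}
\pf Let $Y_a,\Phi_a,D_0,\Omega_0$ refer to $\Psi_0$. Let $\mathcal K$ be the field generated over $\CC(t)$ by the entries of all coefficients of all the $Y_a$. We have
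\begin{equation}\label{Yeq}
Y_a'=D_0Y_a-Y_a\,\Phi_a'\Phi_a^{-1},\qquad\delta Y_a=\Omega_0Y_a-Y_a\,\delta\Phi_a\Phi_a^{-1},
\end{equation}
and the logarithmic derivatives of $\Phi_a$ have coefficients in $\CC(t)$. These relations express the principal parts of $D_0$ and $\Omega_0$, and their polynomial parts at infinity, through the $Y_a$. So the coefficients of $D_0$ and $\Omega_0$ lie in $\mathcal K$. The second relation then shows that $\mathcal K$ is closed under derivatives in $t$.

Let $\mathcal K_0$ be generated over $\CC(t)$ by the finitely many coefficients of $D_0$. The first relation in (\ref{Yeq}) is a linear ODE over $\mathcal K_0(z)$. Its power series solutions over $\mathcal K_0$ form a finite-dimensional space. Expanding in a $\mathcal K_0$-basis of $\mathcal K$ shows that $Y_a$ is a $\mathcal K$-linear combination of them. Hence $\mathcal K$ is finitely generated.

If $Z_\lambda\not\equiv0$, the coefficients of $R$ are the unique solution of the linear system (\ref{Rcond}), which is defined over $\mathcal K$. So they lie in $\mathcal K$, and by (\ref{var}) so do the derivatives of $\ln Z_\lambda$. Thus $\ord Z_\lambda\le1+\mathrm{trdeg}_{\CC(t)}\mathcal K$. \QED

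\subsection{Other graphs: linear growth of the order}

Let $\mathcal G$ be a finite connected graph without loops or multiple edges, with adjacency matrix $2-C$. We use $\varepsilon$, $e_\beta$ and $\langle\cdot\rangle_\lambda$ for the lattice $\bigoplus\mathbb Z\alpha_j$ with Gram matrix $C$; their definitions do not need positivity. Let $I_j$ be pairwise disjoint compact real intervals. Let $\mathrm d\mu_j=w_j\dd x$ on $I_j$, where $w_j$ is \emph{any} semiclassical weight that is positive and has no singular point on $I_j$.

\begin{theorem}\label{converse}
Suppose that $\mathcal G$ is not a Dynkin diagram of type $A$, $D$ or $E$. Then there is a vertex $l$ such that the integrals (\ref{Zn}) of the semiclassical weights $(a-x)^{C_{lj}}w_j(x)$ on $I_j$, as functions of $a$, satisfy
\[
\ord Z_{\vec n}\ \geq\ \Big\lfloor\tfrac12\min_jn_j\Big\rfloor\qquad\text{for all }\vec n .
\]
\end{theorem}

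We need an elementary lemma.

\begin{lemma}\label{dim}
Let $\mathcal X$ be an irreducible algebraic subvariety of a finite-dimensional space of holomorphic functions on a disc. If all its elements satisfy one nontrivial algebraic differential equation of order at most $d$, then $\dim\mathcal X\le d$.
\end{lemma}
\pf Choose such an equation $P=0$ of least order $d'$, and then of least degree in $f^{(d')}$. By minimality, $\partial P/\partial f^{(d')}$ is nonzero for some $f\in\mathcal X$ at some point $a_1$. It is then nonzero at $a_1$ on a Zariski open subset of $\mathcal X$. On that subset $f$ is determined by $(f(a_1),\dots,f^{(d')}(a_1))$, by uniqueness for ODEs. This point lies on a hypersurface in $\CC^{d'+1}$. \QED

\noindent{\bf Proof of Thm.~\ref{converse}.} Put $\lambda=\sum n_j\alpha_j$ and $\ell=\lfloor\frac12\min n_j\rfloor$.

\emph{Step 1: a chain of roots.} The graph contains an extended Dynkin diagram as an induced subgraph: a shortest cycle or, if $\mathcal G$ is a tree, a subtree of type $\widetilde D$ or $\widetilde E$. On the lattice of this subgraph the form is positive semidefinite, and it has a null vector $\sum d_j\alpha_j$ with all $d_j>0$.

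Let $\beta$ lie in this lattice with $(\beta,\beta)=2$. The numbers $(\beta,\alpha_j)$, for $j$ in the subgraph, are not all zero, and $\sum d_j(\beta,\alpha_j)=0$. So $(\beta,\alpha_j)=-p<0$ for some $j$, and $p\le2$ by the Cauchy--Schwarz inequality. The reflected vector $\beta+p\alpha_j$ again has square $2$. Starting from $\beta_0=\alpha_l$, with $l$ any vertex of the subgraph, we obtain a chain
\[
\beta_{k+1}=\beta_k+p_k\alpha_{j_k},\qquad p_k=-(\beta_k,\alpha_{j_k})\in\{1,2\}.
\]
Choose a simply connected domain $\mathcal D$ that contains $I=\bigcup I_j$ and no singular point of the weights. For $\nu=\sum\nu_j\alpha_j$ write $w^\nu=\prod w_j^{\nu_j}$. On $\mathcal D\setminus I$ define
\[
f_k(a)=w^{\beta_k-\beta_0}(a)\,\langle e_{\beta_k}(a)\rangle_{\lambda_k},\qquad\lambda_k=\lambda+\beta_0-\beta_k,\qquad0\le k\le\ell .
\]
Then $f_0=\pm Z_{\vec n}$. Each $\lambda_k$ has nonnegative coordinates. The bracket is holomorphic on $\CC\setminus I$ and behaves as $\pm\langle1\rangle_{\lambda_k}a^{(\beta_k,\lambda_k)}$ at infinity. The integrand of $\langle1\rangle_{\lambda_k}$ has constant sign, so $f_k\not\equiv0$.

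\emph{Step 2: the monodromy is unipotent.} Let $\mathcal E_q$ be the span of the functions
\[
\varphi(a)\int\prod_{k=1}^m(a-x_k)^{s_k}\,\Delta\prod_{k=1}^m\dd\mu_{i_k}(x_k),\qquad m\le q,
\]
with arbitrary vertices $i_k$, integers $s_k$, and $\varphi$ holomorphic in $\mathcal D$. Put $\mathcal E_{-1}=0$. Let $\mathsf M_j$ be analytic continuation in $a$ downwards across $I_j$.

There are no poles between variables of the same vertex, so all their contours can be pushed ahead of $a$ together. Thus $\mathsf M_j$ adds to $I_j$ a small positively oriented circle around $a$, and $\mathsf M_j^s$ adds $s$ such circles. A residue at $x_k=a$ removes one variable and preserves the form of the integrand. Hence $(\mathsf M_j-1)\mathcal E_q\subset\mathcal E_{q-1}$.

It follows that the continuations of $f_0$ span a finite-dimensional space $\mathcal E$. Let $\mathcal U\subset GL(\mathcal E)$ be the Zariski closure of the group generated by the $\mathsf M_j$. It is unipotent, hence connected, and
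\begin{equation}\label{filt}
\mathcal Uf\subset f+\mathcal E_{q-1}\qquad\text{for }f\in\mathcal E\cap\mathcal E_q .
\end{equation}

\emph{Step 3: a reflection is a limit of monodromies.} Fix $k<\ell$ and write $j=j_k$, $p=p_k$. By Heine's formula, the terms of $\mathsf M_j^sf_k$ with $m$ variables on the circles add up to
\[
\pm s^m\,w^{\beta_k-\beta_0}(a)\left\langle e_{\beta_k}(a)\,
\det\left[\oint(y-a)^{b+b'-p}\,e_{\alpha_j}(y)\,w_j(y)\dd y\right]_{b,b'=0}^{m-1}\right\rangle_{\lambda_k-m\alpha_j}.
\]
The entries with $b+b'\geq p$ vanish. So the determinant is zero for $m>p$. For $m=p$ the matrix is triangular about its antidiagonal, and the determinant is $\pm(2\pi i\,e_{\alpha_j}(a)w_j(a))^p$. Therefore $\mathsf M_j^sf_k$ is a polynomial in $s$, and
\begin{equation}\label{lead}
\mathsf M_j^sf_k=\pm(2\pi is)^pf_{k+1}+O(s^{p-1}).
\end{equation}

\emph{Step 4: counting dimensions.} By (\ref{lead}) and induction, all the $f_k$ lie in $\mathcal E$. In the projective space of $\mathcal E$, the point $[f_{k+1}]$ lies in the closure of the orbit $\mathcal U[f_k]$. It does not lie in the orbit itself. Indeed, let $q$ be minimal with $f_k\in\mathcal E_q$. Then $f_{k+1}\in\mathcal E_{q-1}$ by (\ref{filt}) and (\ref{lead}), whereas no element of $\mathcal Uf_k$ lies in $\mathcal E_{q-1}$.

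The boundary of an orbit of a connected algebraic group consists of orbits of smaller dimension. So $\dim\mathcal U[f_k]>\dim\mathcal U[f_{k+1}]$ for $k<\ell$, and $\dim\mathcal Uf_0\geq\ell$.

Finally, the solutions in $\mathcal E$ of a given algebraic differential equation form a Zariski closed set that is invariant under analytic continuation. If it contains $f_0$, it contains the closure of $\mathcal Uf_0$. By Lemma \ref{dim} the equation has order at least $\ell$. \QED

\begin{remark}\rm
Moving hard edges exhibit the same growth. Keep the weights $w_j$, and add an interval $[a,b]$ to the support of $\mu_l$. Then $\partial_bZ_{\vec n}|_{b=a}=w_l(a)\langle e_{\alpha_l}(a)\rangle_{\lambda-\alpha_l}$. The proof above, with every $f_k$ multiplied by $w_l$, bounds the order of this function below by $\lfloor\frac12(\min n_j-1)\rfloor$. An algebraic relation among the functions $(\partial_a+\partial_b)^k\partial_bZ_{\vec n}$ stays nontrivial on $b=a$ after division by a power of $b-a$. So the same bound holds for $\ord Z_{\vec n}(a,b)$.
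\end{remark}

\begin{corollary}
Let $\mathcal G$ be a tree. If it is of type $A$, $D$ or $E$, then for all admissible weights and all $N$ the function $\tau_0Z_N^{\mathcal G}$ is the tau function of a rational connection with values in the Lie algebra of $\mathcal G$, and its order is bounded in $N$. For every other tree there is a one-parameter family of semiclassical weights, with spectra confined to intervals, for which $\ord Z_N^{\mathcal G}\geq\lfloor N/2\rfloor$.
\end{corollary}
\pf The vertices of one parity are carried by $\mathbb R_+$ and the others by $\mathbb R_-$. Vertices of equal parity have $C_{jl}=0$, so the first condition of Def.~\ref{adm} holds. In the Dynkin case apply Thm.~\ref{main} and Prop.~\ref{bounded}. Otherwise apply Thm.~\ref{converse}, with each $I_j$ on the appropriate half-line. \QED

\section{Conclusion}

The four classes of determinants in \cite{B} are isomonodromic for one reason: their interaction matrices are positive definite. This condition is sufficient for every integral (\ref{Zn}) with admissible weights, and for graphs it is also necessary. Type $A$ already contains the Cauchy chain of any length, with unequal numbers of variables allowed. Types $D$ and $E$ give isomonodromic tau functions of the orthogonal and exceptional groups as explicit multiple integrals.

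Two directions are not treated here. Couplings of Itzykson--Zuber type \cite{BM} are not of the form (\ref{Zn}) and lead to ramified singularities. Also, Thm.~\ref{converse} does not address matrices $C$ that fail to be positive definite and have some positive off-diagonal entries.

\end{document}
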